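\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\la}{\lambda}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\modr}{\textrm{\upshape mod-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rex}{Rex}

\newtheorem{LEM}{Lemma}[section]
\newtheorem*{THM*}{Theorem}
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[LEM]{Definition}
\newtheorem{REM}[LEM]{Remark}

\begin{document}

\title[Highest weight categories and thin categories]{A short proof that highest weight categories are the envelopes of thin categories}
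\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of A. Bodzenta and A. Bondal identifies highest weight categories with the right, and also with the left, abelian envelopes of thin exact categories. We give a short self-contained proof, valid over any field.

Projective objects of a thin category are found by minimising a vector of dimensions of extension groups. They may be decomposable, but their endomorphism algebra has a chain of ideals whose description is left-right symmetric. The simple objects, their projective covers, and the standard and costandard objects are all read off from this chain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to find out how little is needed to recover a highest weight category from its standardly filtered objects. Highest weight categories were defined by E. Cline, B. Parshall and L. Scott \cite{CPS} through conditions on simple objects and their projective covers. V. Dlab and C. M. Ringel \cite{DR} showed that the standard objects can be taken as the starting point instead. A. Bodzenta and A. Bondal \cite{BB} made this intrinsic. They singled out a class of exact categories, which they called \emph{thin}, and recovered the abelian category by a universal property, as an \emph{abelian envelope}. Their main result \cite[Propositions 5.6, 5.7 and Theorem 5.8]{BB} reads as follows.

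\begin{THM*}[Theorems \ref{thm_hw_to_thin} and \ref{thm_thin_to_hw}]
Let $(\aA,\Lambda)$ be a highest weight category. The extension closures $\fF(\Delta)$ and $\fF(\nabla)$ of the standard and of the costandard objects are thin, and these objects are their irreducible objects. The category $\aA$ is the right envelope of $\fF(\Delta)$ and the left envelope of $\fF(\nabla)$.

Conversely, a thin category $\eE$ with canonical poset $\Lambda$ has both envelopes. The pairs $(\aA_r(\eE),\Lambda^{\opp})$ and $(\aA_l(\eE),\Lambda)$ are highest weight categories. The universal functors identify $\eE$ with $\fF(\Delta)$ in the first and with $\fF(\nabla)$ in the second.
\end{THM*}

The proof in \cite{BB} constructs projective covers in $\eE$ by induction on the poset. It uses admissible filtrations, universal extensions, and a theorem on square-zero extensions of categories, which keeps the endomorphism rings local. The passage from $\aA$ to its thin subcategories relies on three outside results: $\fF(\Delta)$ is closed under kernels of epimorphisms \cite[Theorem 3]{Rin}, right exact functors extend from generating subcategories \cite[Theorem 8.7.2]{KS}, and the opposite of a highest weight category is highest weight \cite[Theorem 4.3]{PS}.

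The shortest route we know in the literature combines the universal property of a module category with standardization, in the form of \cite[Theorem 2]{DR} or \cite[Theorem 1.6]{Kr1}, and with the theorem on the opposite category. Dlab and Ringel iterate universal extensions and have to keep the resulting projective objects indecomposable, as does the generalisation in \cite{AT}. H. Krause \cite{Kr1,Kr2} dispenses with indecomposability. He works with a total order and with a definition that does not refer to projective covers or composition factors. The comparison with quasi-hereditary algebras and the passage to the opposite category are then separate results, obtained through recollements.

We keep the outline of \cite{DR}: find a projective generator and pass to its endomorphism algebra. The main saving comes from Lemma \ref{lem_symmetric}, a half-page criterion whose hypotheses are left-right symmetric and involve no primitive idempotents. It replaces three separate steps: the construction of indecomposable projectives, the identification of the standard objects, and the theorem on the opposite category. As the criterion tolerates superfluous summands, the induction with universal extensions gives way to the choice of a minimal element. We use no earlier result on highest weight categories, thin categories or envelopes.

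\vspace{0.3cm}
\textbf{Plan of the proof and its sources.}

In Section \ref{sec_thin} we translate thinness into vanishing conditions on a finite collection of objects. This is the familiar reordering of a filtration, \textit{cf.} \cite{Rin} and \cite[Lemma 2.7]{BB}. We then produce projective objects, see Proposition \ref{prop_projective}. Removing extension classes one at a time is a known way to build tilting modules, see \cite[Appendix]{Don}, \cite{BS} and \cite{MZ}; the last paper also keeps track of a vector of dimensions. Ordering such vectors lexicographically makes it irrelevant which class is removed.

In Section \ref{sec_env} we obtain the envelope from a projective generator. The statement is known, \textit{cf.} \cite[Theorem 4.19]{BB} and \cite{Eno}, and the proof is the classical Eilenberg--Watts argument. It serves for both directions of the theorem.

Section \ref{sec_hw} contains the symmetric criterion and the proof of the theorem. The tensor product form of the factors of a heredity chain goes back to \cite[Statement 7]{DR0}. The criterion is a basis-free relative of the results of J. Du and H. Rui \cite{DuRui} and of A. Kleshchev and R. Muth \cite{KM}, and its proof imitates the usual treatment of Verma modules. What we add is that its hypotheses can be read off directly from the projective objects of Section \ref{sec_thin}, and that this proves the whole theorem.

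Appendix \ref{sec_app} compares the two forms of the definition of a highest weight category that appear in \cite{BB}. The main argument does not depend on it.

\vspace{0.3cm}
\textbf{Notation.} We fix an arbitrary field $k$. Algebras and modules are finite dimensional over $k$, and $\modr A$ is the category of right $A$-modules. If $k$ is algebraically closed, every division algebra below is $k$, which is the main setting of \cite{BB}. The general case is that of \cite[Remarks 3.6 and 5.17]{BB}.

Exact categories are $k$-linear, with finite dimensional $\Hom$ and $\Ext^1$. No such restriction is put on the abelian categories $\bB$ used to test universal properties. Functors are additive. Subcategories are full and closed under isomorphisms.

A \emph{numbering} of a finite poset $(\Lambda,\preceq)$ is an identification of $\Lambda$ with $\{1,\dots,n\}$ such that $i\prec j$ implies $i<j$.

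\section{Thin categories and their projective generators}\label{sec_thin}

We relate thin filtrations to standardizable collections. Then we construct a projective generator in the extension closure of such a collection.

\subsection{Preliminaries}~\\

We write \emph{conflation}, \emph{inflation} and \emph{deflation} for the admissible short exact sequences, monomorphisms and epimorphisms of an exact category $\eE$. We need only the basic formalism \cite{Buh}: deflations compose, conflations can be pulled back and pushed out, and a conflation $X\to Y\to Z$ induces an exact sequence
\begin{multline*}
0\to\Hom(Z,W)\to\Hom(Y,W)\to\Hom(X,W)\\
\to\Ext^1(Z,W)\to\Ext^1(Y,W)\to\Ext^1(X,W),
\end{multline*}
as well as its covariant analogue.

A subcategory is \emph{fully exact} if it contains $0$, is closed under extensions and carries the induced exact structure. We denote by $\fF(\sS)$ the smallest fully exact subcategory containing a set of objects $\sS$. By the exact sequences above, the vanishing of $\Hom$ or of $\Ext^1$ passes from $\sS$ to $\fF(\sS)$ in either argument. We use this without comment. In an abelian category, $\fF(\sS)$ consists of the objects that have a finite filtration with factors in $\sS$.

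Put $\sS^\perp=\{X\,|\,\Hom(\sS,X)=0=\Ext^1(\sS,X)\}$. A fully exact subcategory $\tT\subset\eE$ is \emph{right admissible} if every $X\in\eE$ has a conflation $T\to X\to F$ with $T\in\tT$ and $F\in\tT^\perp$.

\begin{DEF}[\cite{BB}]
An exact category $\eE$ is \emph{thin} if there are right admissible subcategories $0=\tT_0\subset\dots\subset\tT_n=\eE$ and division algebras $\Gamma_i$ such that $\tT_i\cap\tT_{i-1}^\perp\simeq\modr\Gamma_i$ for all $i$.
\end{DEF}

A non-zero object is \emph{irreducible} if every non-zero inflation into it is invertible. The \emph{canonical poset} of a thin category is the set of isomorphism classes of irreducible objects, with the order generated by the relations $E\preceq E'$ for $E\notin (E')^\perp$. It will emerge from the proof that this is a finite poset.

\subsection{From thin filtrations to collections and back}~\\

\begin{DEF}[\cite{DR,BB}]
Let $\Lambda$ be a finite poset. A collection $\{E(\la)\}_{\la\in\Lambda}$ in an exact category is \emph{$\Lambda$-standardizable} if
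\begin{itemize}
\item[(s1)] $\End(E(\la))$ is a division algebra,
\item[(s2)] $\Hom(E(\la),E(\mu))\neq0$ implies $\la\preceq\mu$,
\item[(s3)] $\Ext^1(E(\la),E(\mu))\neq0$ implies $\la\prec\mu$.
\end{itemize}
\end{DEF}
In the opposite category the same collection is $\Lambda^{\opp}$-standardizable.

\begin{LEM}\label{lem_thin_to_coll}
Let $\eE$ be thin, and let $E(i)\in\tT_i\cap\tT_{i-1}^\perp$ correspond to the module $\Gamma_i$. The relations $i\preceq j$ for $E(i)\notin E(j)^\perp$ generate a partial order $\Lambda$ on $\{1,\dots,n\}$. The collection $\{E(i)\}$ is $\Lambda^{\opp}$-standardizable, and $\eE=\fF(\{E(i)\})$.
\end{LEM}
\begin{proof}
If $j<i$, then $E(j)\in\tT_{i-1}$, so $E(i)\in E(j)^\perp$. Hence the relations generate a partial order. The subcategory $\tT_i\cap\tT_{i-1}^\perp\simeq\modr\Gamma_i$ is closed under extensions, and its epimorphisms split. Thus $\End(E(i))=\Gamma_i$ and $\Ext^1(E(i),E(i))=0$. The rest of (s2) and (s3) is the definition of the order.

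For $X\in\tT_i$, take conflations $T\to X\to F$ and $T'\to F\to F'$ with $T\in\tT_{i-1}$, $F\in\tT_{i-1}^\perp$, $T'\in\tT_i$ and $F'\in\tT_i^\perp$. The composite deflation $X\to F'$ is zero, so $F'=0$. Therefore $F\in\tT_i\cap\tT_{i-1}^\perp$ is a sum of copies of $E(i)$. By induction on $i$, we get $\tT_i\subset\fF(E(1),\dots,E(i))$.
\end{proof}

The converse is needed only for modules.

\begin{LEM}\label{lem_sort}
Let $\{E(i)\}$ be a $\Lambda$-standardizable collection in $\modr A$, and fix a numbering of $\Lambda$.
\begin{enumerate}
\item Suppose $X$ has a filtration with factors in the collection, in which $E(i)$ occurs $m_i$ times. Then it has a filtration $X=X_1\supset\dots\supset X_{n+1}=0$ with $X_i/X_{i+1}\simeq E(i)^{m_i}$.
\item The category $\fF(\{E(i)\})$ is thin.
\end{enumerate}
\end{LEM}
\begin{proof}
If a factor $E(j)$ lies directly above a factor $E(i)$ and $j>i$, the subquotient they form splits by (s3), so they can be interchanged. Finitely many interchanges sort the filtration. Equal factors then form a direct sum, again by (s3). This proves (1).

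Put $\uU_i=\fF(E(i),\dots,E(n))$. For $X$ as in (1) we have $X_i\in\uU_i$ and $X/X_i\in\uU_i^\perp$. Hence the subcategories $0=\uU_{n+1}\subset\dots\subset\uU_1$ are right admissible in $\uU_1$. If $X\in\uU_i\cap\uU_{i+1}^\perp$, the maps $X\to X/X_i$ and $X_{i+1}\to X$ vanish. So $\uU_i\cap\uU_{i+1}^\perp$ consists of the sums of copies of $E(i)$, and is equivalent to $\modr\End(E(i))$.
\end{proof}

\subsection{Projective objects by minimisation}~\\

An object $P\in\eE$ is \emph{projective} if $\Ext^1(P,-)=0$. It is a \emph{projective generator} if, in addition, every object receives a deflation from some $P^m$.

Let $\eE=\fF(\{E(\la)\})$ for a $\Lambda$-standardizable collection. We say that $X$ is a \emph{tower over $\la$} if there is a chain of deflations
$$
X=Y_r\to\dots\to Y_1\to Y_0=E(\la),\qquad r\geq0,
$$
each of which has a kernel of the form $E(\mu)$ with $\mu\succ\la$.

\begin{PROP}\label{prop_projective}
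For every $\la\in\Lambda$, some tower over $\la$ is projective.
\end{PROP}
\begin{proof}
Fix a numbering of $\Lambda$. The lexicographic order on $\mathbb{Z}_{\geq0}^n$ is a well-order, so there is a tower $X$ over $\la$ with the least value of
$$
d(X)=\big(\dim_k\Ext^1(X,E(1)),\dots,\dim_k\Ext^1(X,E(n))\big).
$$
Suppose that there is a non-split conflation $E(j)\to X'\to X$. Then $\Ext^1(E(\mu),E(j))\neq0$ for some $\mu\succeq\la$. Hence $j\succ\la$, and $X'$ is a tower over $\la$. For $i\leq j$ we have $\Ext^1(E(j),E(i))=0$, so the sequence
$$
\Hom(E(j),E(i))\to\Ext^1(X,E(i))\to\Ext^1(X',E(i))\to0
$$
is exact. For $i=j$ the first map is non-zero, because it sends the identity to the class of the conflation. Thus, on passing from $X$ to $X'$, the $j$-th coordinate of $d$ drops and no earlier coordinate grows. This contradicts the choice of $X$. Therefore $d(X)=0$, i.e. $X$ is projective.
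\end{proof}

\begin{LEM}\label{lem_generator}
Let $P$ be a projective object of $\eE=\fF(\sS)$ which has a deflation onto each object of $\sS$. Then $P$ is a projective generator.
\end{LEM}
\begin{proof}
Consider a conflation $X\to Y\to Z$ and deflations $P^a\to X$, $P^b\to Z$. The pullback $Y\times_ZP^b$ is an extension of $P^b$ by $X$, so it splits. Both maps $P^a\oplus P^b\to X\oplus P^b\to Y$ are pullbacks of deflations, so their composite is a deflation. Thus the class of objects that receive a deflation from a power of $P$ is closed under extensions.
\end{proof}

\section{The envelope given by a projective generator}\label{sec_env}

We recall the universal property of abelian envelopes and verify it for modules over the endomorphism algebra of a projective generator.

A functor $F$ from an exact category $\eE$ to an abelian category $\bB$ is \emph{right exact} if $FX\to FY\to FZ\to0$ is exact for every conflation $X\to Y\to Z$. Such functors form a category $\Rex(\eE,\bB)$.

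\begin{DEF}[\cite{BB}]
A right exact functor $i_R\colon\eE\to\aA_r(\eE)$ to an abelian category is a \emph{right abelian envelope} if
$$
(-)\circ i_R\colon\Rex(\aA_r(\eE),\bB)\to\Rex(\eE,\bB)
$$
is an equivalence for every abelian $\bB$. A functor $i_L\colon\eE\to\aA_l(\eE)$ is a \emph{left abelian envelope} if its opposite is a right abelian envelope of $\eE^{\opp}$.
\end{DEF}

\begin{PROP}\label{prop_envelope}
Let $P$ be a projective generator of $\eE$, and put $A=\End(P)$. Then $h=\Hom(P,-)\colon\eE\to\modr A$ is a right abelian envelope. It is an equivalence of exact categories onto a fully exact subcategory.
\end{PROP}
\begin{proof}
The functor $h$ is exact. Splicing two conflations gives, for any $X\in\eE$, a sequence $P^a\to P^b\to X\to0$ which every right exact functor makes exact. Hence:
\begin{itemize}
\item[$(*)$] a morphism of right exact functors on $\eE$ is invertible as soon as it is invertible on $P$.
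\end{itemize}

Let $\bB^A$ be the category of objects $V\in\bB$ equipped with a ring homomorphism $A\to\End(V)$. For $M\in\modr A$, define $M\otimes_AV\in\bB$ by
$$
\Hom_\bB(M\otimes_AV,-)=\Hom_A(M,\Hom_\bB(V,-)).
$$
This object exists: it is the cokernel of the map $V^a\to V^b$ given by a presentation $A^a\to A^b$ of $M$. The formula shows that it is functorial in both arguments and right exact in $M$, and that $A\otimes_AV=V$.

For $F\in\Rex(\eE,\bB)$, the $A$-linear map $\Hom(P,X)\to\Hom(FP,FX)$ gives a morphism $hX\otimes_AFP\to FX$, natural in $X$ and $F$. It is invertible by $(*)$. Therefore evaluation at $P$ is an equivalence $\Rex(\eE,\bB)\to\bB^A$, with quasi-inverse $V\mapsto h(-)\otimes_AV$. The same holds for $\modr A$ with its projective generator $A=hP$. The functor $(-)\circ h$ commutes with the two evaluations, so it is an equivalence.

Next, regard $\Hom(-,Y)$ and $\Hom_A(h(-),hY)$ as right exact functors to the opposite of the category of abelian groups. The comparison map between them is invertible on $P$. By $(*)$, $h$ is fully faithful.

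Finally, let $\sigma$ be an exact sequence $0\to hX\to M\to hZ\to0$. Choose a conflation $\tau\colon K\to P^b\to Z$. As $hP^b$ is free, $\sigma$ is the pushout of $h\tau$ along a map $hK\to hX$. This map equals $hu$ for some $u\colon K\to X$. Since $h$ is exact, $\sigma$ is isomorphic to the image of the pushout of $\tau$ along $u$. So the essential image of $h$ is closed under extensions, and $h$ reflects conflations.
\end{proof}

\section{Highest weight categories and envelopes of thin categories}\label{sec_hw}

We prove a criterion for a module category and its opposite to be highest weight, and deduce both directions of the theorem from it.

\subsection{Standard objects}~\\

Let $\aA$ be equivalent to the category of modules over an algebra. Let its simple objects $L(\la)$ be labelled by a poset $\Lambda$, and let $P(\la)$ be the projective cover of $L(\la)$.

\begin{DEF}[\cite{CPS}]\label{def_hw}
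The pair $(\aA,\Lambda)$ is a \emph{highest weight category} with \emph{standard objects} $\Delta(\la)$ if, for every $\la$, there are
\begin{itemize}
\item[(h1)] an epimorphism $\Delta(\la)\to L(\la)$ with kernel in $\fF(\{L(\mu)\}_{\mu\prec\la})$,
\item[(h2)] an epimorphism $P(\la)\to\Delta(\la)$ with kernel in $\fF(\{\Delta(\mu)\}_{\mu\succ\la})$.
\end{itemize}
\end{DEF}

These are the conditions $(st1')$ and $(st2')$ of \cite{BB}. The kernel in (h2) has no non-zero map to an object of $\fF(\{L(\mu)\}_{\mu\preceq\la})$. Hence $\Delta(\la)$ is the largest quotient of $P(\la)$ in this subcategory, and is determined by $(\aA,\Lambda)$. We shall see that $(\aA^{\opp},\Lambda)$ is highest weight too. Its standard objects, viewed in $\aA$, are the \emph{costandard objects} $\nabla(\la)$.

\begin{LEM}\label{lem_standard}
The standard objects of a highest weight category $(\aA,\Lambda)$ form a $\Lambda$-standardizable collection. They are exactly the irreducible objects of $\fF(\Delta)$.
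\end{LEM}
\begin{proof}
The inclusion $\Hom(\Delta(\la),\Delta(\mu))\subset\Hom(P(\la),\Delta(\mu))$ and (h1) give (s2). The kernel in (h1) is the only maximal subobject of $\Delta(\la)$, and it receives no non-zero map from $P(\la)$. So a non-zero endomorphism of $\Delta(\la)$ is surjective, which gives (s1). The group $\Ext^1(\Delta(\la),\Delta(\mu))$ is a quotient of $\Hom(K,\Delta(\mu))$, for the kernel $K$ in (h2). Thus (s3) follows from (s2).

By (h1), the classes of the $\Delta(\la)$ in $K_0(\aA)$ are linearly independent. So the number of standard factors of an object of $\fF(\Delta)$ is well defined and additive on conflations. An object is irreducible exactly when this number is $1$.
\end{proof}

\subsection{A left-right symmetric criterion}~\\

Let $A$ be an algebra and $\Lambda$ a finite poset with a numbering.

\begin{LEM}\label{lem_symmetric}
Suppose we are given, for each $\la\in\Lambda$, an idempotent $e_\la\in A$, a division algebra $\Gamma_\la$, an $(A,\Gamma_\la)$-bimodule $V(\la)$ and a $(\Gamma_\la,A)$-bimodule $\Delta(\la)$, such that
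\begin{itemize}
\item[(a)] there are two-sided ideals $A=J_1\supset\dots\supset J_{n+1}=0$ with $A$-bimodule isomorphisms $J_i/J_{i+1}\simeq V(i)\otimes_{\Gamma_i}\Delta(i)$,
\item[(b)] the spaces $e_\la V(\mu)$ and $\Delta(\mu)e_\la$ vanish unless $\la\preceq\mu$, and have dimension one over $\Gamma_\la$ if $\la=\mu$.
\end{itemize}
Then $(\modr A,\Lambda)$ is highest weight with standard objects $\Delta(\la)$. The opposite category is highest weight for the same labelling of simple objects.
\end{LEM}
\begin{proof}
By (a), for any idempotent $e$ the module $eA$ has a filtration with factors
\begin{equation}\label{eqtn_factors}
eJ_i/eJ_{i+1}\simeq\Delta(i)^{m_i},\qquad m_i=\dim_{\Gamma_i}eV(i).
\end{equation}
For $e=e_\la$, the first non-zero factor is $\Delta(\la)$, by (b). So $\Delta(\la)$ is a quotient of $e_\la A$, i.e. it is generated by a vector of the $\Gamma_\la$-line $\Delta(\la)e_\la$. Non-zero elements of $\Gamma_\la$ act by module automorphisms, so every non-zero vector of this line is a generator. Hence a submodule $N\subset\Delta(\la)$ is proper if and only if $Ne_\la=0$. It follows that the sum $N(\la)$ of all proper submodules is proper, and $L(\la)=\Delta(\la)/N(\la)$ is the only simple quotient of $\Delta(\la)$. Moreover,
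\begin{equation}\label{eqtn_weight}
\la\text{ is the greatest element of }\{\mu\in\Lambda\,|\,L(\la)e_\mu\neq0\}.
\end{equation}

By \eqref{eqtn_weight}, the $L(\la)$ are pairwise non-isomorphic. Any simple module receives a non-zero map from $A$, hence from some $\Delta(\la)$, so it is one of the $L(\la)$. If $L(\mu)$ is a composition factor of $N(\la)$, then $N(\la)e_\mu\neq0$, so $\mu\prec\la$. This is (h1).

Since $e_\la A$ maps onto $L(\la)$, it has a direct summand $eA\simeq P(\la)$, for an idempotent $e=e_\la e$. Then $eV(\mu)\subset e_\la V(\mu)$ for all $\mu$. By \eqref{eqtn_factors} and (b), $P(\la)$ has a filtration with factors $\Delta(\mu)$, $\mu\succeq\la$, in which $\Delta(\la)$ occurs at most once. The top factor is $\Delta(\la)$, because $L(\la)$ is the only simple quotient of $P(\la)$. This is (h2).

The hypotheses do not change if we replace all algebras by their opposites and interchange $V$ and $\Delta$. So left $A$-modules form a highest weight category with standard objects $V(\la)$. The duality $\Hom_k(-,k)$ identifies this category with $(\modr A)^{\opp}$. A module and its dual are annihilated by the same idempotents $e_\mu$, so the labels of simple objects agree, by \eqref{eqtn_weight}.
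\end{proof}

\begin{PROP}\label{prop_recognition}
Let $\{\Delta(\la)\}$ be a $\Lambda$-standardizable collection in $\modr A$, and let $1=\sum_{\la\in\Lambda}e_\la$ be a sum of orthogonal idempotents. Assume that each $e_\la A$ maps onto $\Delta(\la)$ with kernel in $\fF(\{\Delta(\mu)\}_{\mu\succ\la})$. Then the conclusions of Lemma \ref{lem_symmetric} hold.
\end{PROP}
\begin{proof}
Apply Lemma \ref{lem_sort}(1) to each $e_\la A$ and take the direct sum. We get right ideals $A=J_1\supset\dots\supset J_{n+1}=0$ such that $J_i/J_{i+1}$ is a sum of copies of $\Delta(i)$. By (s2), $\Hom_A(J_i,A/J_i)=0$, so left multiplications preserve $J_i$. Put
$$
\Gamma_i=\End_A(\Delta(i)),\qquad V(i)=\Hom_A(\Delta(i),J_i/J_{i+1}).
$$
The evaluation maps are the isomorphisms required in (a).

The dimension of $e_\la V(\mu)$ over $\Gamma_\mu$ is the number of factors $\Delta(\mu)$ in the filtration of $e_\la A$, so it is as in (b). By (s2), the space $\Delta(\mu)e_\la=\Hom_A(e_\la A,\Delta(\mu))$ vanishes unless $\la\preceq\mu$. Also by (s2), every map $e_\la A\to\Delta(\la)$ vanishes on the kernel of the given epimorphism, so $\Delta(\la)e_\la\simeq\Gamma_\la$.
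\end{proof}

\subsection{The two directions of the correspondence}~\\

\begin{THM}\label{thm_hw_to_thin}
Let $(\aA,\Lambda)$ be a highest weight category. Then so is $(\aA^{\opp},\Lambda)$. The categories $\fF(\Delta)$ and $\fF(\nabla)$ are thin, with irreducible objects $\Delta(\la)$ and $\nabla(\la)$ respectively. The inclusion $\fF(\Delta)\subset\aA$ is a right abelian envelope, and the inclusion $\fF(\nabla)\subset\aA$ is a left abelian envelope.
\end{THM}
\begin{proof}
By Lemmas \ref{lem_standard} and \ref{lem_sort}, $\fF(\Delta)$ is thin with irreducible objects $\Delta(\la)$. Put $P=\bigoplus P(\la)$ and $A=\End(P)$, and identify $\aA$ with $\modr A$ by the Morita equivalence $\Hom(P,-)$. By (h2) and Lemma \ref{lem_generator}, $P$ is a projective generator of $\fF(\Delta)$. So $\fF(\Delta)\subset\aA$ is a right envelope, by Proposition \ref{prop_envelope}.

The projections $e_\la\in A$ onto the summands $P(\la)$ satisfy the assumptions of Proposition \ref{prop_recognition}. Hence $(\aA^{\opp},\Lambda)$ is highest weight. Applying the first paragraph to it shows that $\fF(\nabla)\subset\aA$ is a left envelope and that the $\nabla(\la)$ are the irreducible objects of $\fF(\nabla)$. They form a $\Lambda^{\opp}$-standardizable collection in $\aA$, so $\fF(\nabla)$ is thin by Lemma \ref{lem_sort}.
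\end{proof}

\begin{THM}\label{thm_thin_to_hw}
Let $\eE$ be a thin category with irreducible objects $E(\la)$ and canonical poset $\Lambda$. Then both abelian envelopes of $\eE$ exist, and
\begin{enumerate}
\item $(\aA_r(\eE),\Lambda^{\opp})$ is highest weight with standard objects $i_RE(\la)$, and $i_R$ is an equivalence of exact categories $\eE\simeq\fF(\Delta)$,
\item $(\aA_l(\eE),\Lambda)$ is highest weight with costandard objects $i_LE(\la)$, and $i_L$ is an equivalence of exact categories $\eE\simeq\fF(\nabla)$.
\end{enumerate}
\end{THM}
\begin{proof}
For the moment, let $E(\la)$ and $\Lambda$ denote the objects and the poset of Lemma \ref{lem_thin_to_coll}. The collection is $\Lambda^{\opp}$-standardizable, and towers are taken with respect to $\Lambda^{\opp}$. By Proposition \ref{prop_projective}, there is a projective tower $Q(\la)$ over each $\la$. By Lemma \ref{lem_generator}, $P=\bigoplus Q(\la)$ is a projective generator. Put $A=\End(P)$, and let $e_\la\in A$ be the projection onto $Q(\la)$.

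By Proposition \ref{prop_envelope}, $i_R=\Hom(P,-)\colon\eE\to\modr A$ is a right envelope and an equivalence onto a fully exact subcategory. In particular, it preserves $\Hom$ and $\Ext^1$. So the modules $\Delta(\la)=i_RE(\la)$ form a $\Lambda^{\opp}$-standardizable collection, and the essential image of $i_R$ is $\fF(\Delta)$. The module $e_\la A=i_RQ(\la)$ is a tower over $\la$ in $\fF(\Delta)$, so Proposition \ref{prop_recognition} applies. Thus $(\modr A,\Lambda^{\opp})$ is highest weight with standard objects $\Delta(\la)$. By Lemma \ref{lem_standard}, the $E(\la)$ are exactly the irreducible objects of $\eE$, so $\Lambda$ is the canonical poset. This proves (1).

We used only that $\eE$ is the extension closure of a $\Lambda^{\opp}$-standardizable collection. The argument therefore applies to $\eE^{\opp}$, with $\Lambda$ in place of $\Lambda^{\opp}$. Hence $(\aA_r(\eE^{\opp}),\Lambda)$ is highest weight, and by Proposition \ref{prop_recognition} so is its opposite $(\aA_l(\eE),\Lambda)$. The standard objects of the former are the costandard objects of the latter. This proves (2).
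\end{proof}

\appendix

\section{Adapted orders}\label{sec_app}

Highest weight categories are also described in \cite{BB} by two conditions, $(st1)$ and $(st2)$, on the largest quotient $D(\la)$ of $P(\la)$ that lies in $\fF(\{L(\mu)\}_{\mu\preceq\la})$. They agree with Definition \ref{def_hw} for adapted orders, by \cite[Theorem 1]{DR}. We include a proof, so that the theorem is established here in both forms.

The order $\Lambda$ is \emph{adapted} if every object with top $L(\la)$ and socle $L(\mu)$, where $\la$ and $\mu$ are incomparable, has a composition factor $L(\nu)$ with $\nu\succeq\la$ and $\nu\succeq\mu$.

\begin{PROP}
The pair $(\aA,\Lambda)$ is highest weight if and only if $\Lambda$ is adapted and, for all $\la$,
\begin{itemize}
\item[$(st1)$] $\End(D(\la))$ is a division algebra,
\item[$(st2)$] $P(\la)\in\fF(\{D(\mu)\}_{\mu\in\Lambda})$.
\end{itemize}
In this case $\Delta(\la)=D(\la)$.
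\end{PROP}
\begin{proof}
Let $(\aA,\Lambda)$ be highest weight. We saw that $\Delta(\la)=D(\la)$, so $(st1)$ and $(st2)$ follow from Lemma \ref{lem_standard} and (h2). An object $M$ with top $L(\la)$ is a quotient of $P(\la)$. It is thus filtered by non-zero quotients of objects $\Delta(\nu)$, $\nu\succeq\la$. A composition factor $L(\mu)$ of $M$ occurs in one of these quotients. For the corresponding $\nu$ we have $\nu\succeq\mu$, and $L(\nu)$ occurs in $M$. So $\Lambda$ is adapted.

For the converse, note that any map $P(\la)\to D(\la)$ descends to an endomorphism of $D(\la)$. By $(st1)$ it is zero or surjective. So $L(\la)$ does not occur in the radical of $D(\la)$, which is (h1).

Consider a non-split sequence $0\to L(\mu)\to Y\to D(\la)\to0$. The top of $Y$ is $L(\la)$, so $\mu\not\preceq\la$ by the maximality of $D(\la)$. Divide $Y$ by a subobject that is maximal among those not containing the given subobject $L(\mu)$. The quotient has top $L(\la)$ and socle $L(\mu)$, and each of its composition factors $L(\nu)$ has $\nu\preceq\la$ or $\nu=\mu$. As $\Lambda$ is adapted, $\la$ and $\mu$ must be comparable, so $\la\prec\mu$. This gives (s3) for the collection $\{D(\la)\}$. Condition (s1) is $(st1)$, and (s2) holds because $D(\la)$ has top $L(\la)$.

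Now fix $\la$, and choose a numbering in which the elements after $\la$ are exactly those $\mu$ with $\mu\succ\la$. Apply Lemma \ref{lem_sort}(1) to $P(\la)$. The first non-zero factor is a quotient of $P(\la)$, so it is a single copy of $D(\la)$. This is (h2).
\end{proof}

\begin{REM}
In particular, the orders in Theorem \ref{thm_thin_to_hw} are adapted, which recovers \cite[Proposition 5.11]{BB}.

Adaptedness has to be understood as part of the definition by $(st1)$ and $(st2)$; the sequel \cite{BB2} assumes it explicitly. Indeed, take the oriented cycle on two vertices, with all paths of length two equal to zero, and let the vertices be incomparable. Then $D(\la)=L(\la)$ and both conditions hold. But the two simple objects have non-split extensions in both directions, so their extension closure is not thin.
\end{REM}

\end{document}
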